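# The discrete power function in every dimension: Garnier symmetry, τ functions, an explicit formula and complete asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kajiwara, Masuda, Nakazono and Shi derived the equations of the discrete power function on $\mathbb Z^2$ from a $\widetilde W(3A_1^{(1)})$ symmetry of Painlevé VI, and wrote the solution as a ratio of τ functions. We extend their theorem to $\mathbb Z^d$ for every $d$, with the group $\widetilde W((d+1)A_1^{(1)})$ and the Garnier system in $d-1$ variables. We then give a single Hankel determinant formula for the discrete power function in every dimension, and prove its asymptotic expansion to all orders, for arbitrary angles and complex exponents. The odd–even structure first appears in the second term, which we compute.

## 1. Introduction

Let $t_1,\dots,t_d\in\mathbb C^*$ be distinct. For a function $z$ on $\mathbb Z^d$ put
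$$u_j(n)=z(n+e_j)-z(n),\qquad v_j(n)=z(n)-z(n-e_j).$$
We study the cross-ratio equations and their similarity constraint:
$$t_i\,u_i(n)\,u_i(n+e_j)=t_j\,u_j(n)\,u_j(n+e_i),\tag{1}$$
$$r\,z(n)=\sum_{j=1}^d(\theta_j+n_j)\frac{u_j(n)v_j(n)}{u_j(n)+v_j(n)}.\tag{2}$$
Terms with $\theta_j+n_j=0$ are omitted. In a *solution*, all $u_j(n)$ and all remaining denominators are nonzero.

Take $\theta_j=0$, $r=a/2$ and $t_j=\omega_j^{-2}$, where the $\omega_j$ are distinct and lie in an open half-plane bounded by a line through $0$. The *discrete power function* $Z^a$ is the solution on $\mathbb Z_{\ge0}^d$ with
$$Z^a(0)=0,\qquad Z^a(e_j)=\omega_j^a.$$
A rotation of the $\omega_j$ only rescales $Z^a$, so we assume $\operatorname{Re}\omega_j>0$ and use principal branches. Up to rotation, $\omega=(1,i)$ gives Bobenko's square grid function [AB]. For $|\omega_j|=1$, the case $d=3$ gives the hexagonal circle patterns of [BH], and general $d$ gives the quasicrystallic ones of [BMS].

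### Previously known results

* **Symmetry and τ functions.** The link with Painlevé VI is due to [NRGO]. For $d=2$, Theorem 4.1 of [JKMNS] constructs commuting Bäcklund transformations $\rho_0,\rho_1,\rho_2$ that are not translations but whose squares are. It shows that $\rho_0^2(\tau)/\tau$ generates a solution of (1)–(2). The case $d=3$ was derived from the Garnier system in two variables in [JKMN].
* **Lax pairs.** The isomonodromic description is known for $d=2,3$ [AB, BH], and for the power function on $\mathbb Z^d$ [BMS]. Nijhoff and Walker [NW] related multidimensional similarity reductions to Garnier systems. Suzuki [Su] described the affine Weyl symmetry of Garnier systems.
* **Explicit formulas.** For $d=2$ there are hypergeometric determinant formulas, split into four cases [AHKM, HKM]. Formulas for $d=3$ are announced as future work in [JKMN]. I am not aware that they have appeared.
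* **Asymptotics.** After partial results of Agafonov [Ag], Bobenko and Its [BI] proved, for $\omega=(1,i)$ and $0<a<2$, that
$$Z^a(n)=C(a)\Big(\frac{n_1+in_2}{2}\Big)^a\big(1+O(|n|^{-2})\big),\qquad C(a)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}.$$

### Results

Let $\mathcal X$ be the space with coordinates $t_j,u_j,v_j,\theta_j$ $(1\le j\le d)$ and $\theta_0=r$. "Generic" means outside countably many hypersurfaces. Put
$$h_j=\frac{\theta_ju_jv_j}{u_j+v_j},\qquad z=\frac1r\sum_{j=1}^d h_j.$$
We identify a point of $\mathcal X$ with the Fuchsian system $\Psi'=A\Psi$, where
$$A=\frac{A_0}{\lambda}+\sum_{j=1}^d\frac{A_j}{\lambda-t_j},\quad
A_0=\begin{pmatrix}0&-rz\\0&r\end{pmatrix},\quad
A_j=\frac{\theta_j}{u_j+v_j}\begin{pmatrix}u_j&u_jv_j\\1&v_j\end{pmatrix}.\tag{3}$$
The image of $A_j$ is spanned by $(u_j,1)^T$ and its kernel by $(v_j,-1)^T$. The definition of $z$ says exactly that $\Theta=A_0+\dots+A_d$ is lower triangular. Put $\mu=\Theta_{22}-\Theta_{11}$, and call $\theta_0,\dots,\theta_d,\mu$ the *exponents*.

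Every generic $2\times2$ Fuchsian system with poles $0,t_1,\dots,t_d,\infty$ can be brought to the form (3). One uses a scalar gauge transformation, and a basis consisting of an eigenvector at $0$ and an eigenvector at $\infty$. The isomonodromic deformations of these systems form the Garnier system in $d-1$ variables, which is Painlevé VI for $d=2$. Its τ function [JMU] is defined, up to a constant factor, by the closed form
$$d\log\tau=\sum_jH_j\,dt_j,\qquad H_j=\operatorname*{Res}_{\lambda=t_j}\Big(\tfrac14(A_{11}-A_{22})^2+A_{12}A_{21}\Big).$$

**Theorem 1.** Let $d\ge2$.

**(a)** There are birational involutions $s_j,\pi_j$ $(0\le j\le d)$ of $\mathcal X$ that fix $t$ and preserve isomonodromic families. They act on the exponents by
$$s_j:\theta_j\mapsto-\theta_j,\qquad \pi_j:(\theta_j,\mu)\mapsto(1-\theta_j,1-\mu),$$
fixing the others. Involutions with different indices commute, and together they give a faithful action of $\widetilde W((d+1)A_1^{(1)})=(\mathbb Z_2*\mathbb Z_2)^{d+1}$.

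In particular, the maps $\rho_j=\pi_j\circ s_j$ commute and act by $(\theta_j,\mu)\mapsto(\theta_j+1,1-\mu)$. So $\rho_j$ is not a translation of the exponents, but $\rho_j^2$ is.

**(b)** For generic $A$ put $A^{k,n}=\rho_0^k\rho_1^{n_1}\cdots\rho_d^{n_d}A$ and $z_k(n)=z(A^{k,n})$. Then $z_k$ solves (1)–(2) with $r+k$ in place of $r$. Its differences $u_{j,k}$ satisfy
$$t_j\,u_{j,k}(n)\,u_{j,k+1}(n)=(r+k)(r+k+1)\,z_k(n)\,z_k(n+e_j).\tag{4}$$

**(c)** Conversely, if $r\neq0$ and $\theta_1,\dots,\theta_d\notin\mathbb Z$, every solution of (1)–(2) on $\mathbb Z^d$ equals $z(A^{0,n})$ for exactly one $A\in\mathcal X$.

**(d)** Along an isomonodromic family through a generic point, the τ functions $\tau_k(n)$ of $A^{k,n}$ can be normalized so that, for all $k,n,j$,
$$z_k(n)=\frac{\tau_{k+1}(n)}{\tau_{k-1}(n)},$$
$$\tau_{k+1}(n+e_j)\tau_{k-1}(n)-\tau_{k+1}(n)\tau_{k-1}(n+e_j)=(r+k)\,t_j^{-1/2}\,\tau_k(n)\tau_k(n+e_j).$$

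For $d=2$, take $t=(x,1)$ and $(\theta_0,\theta_1,\theta_2)=(\zeta_0,-\beta_1,-\gamma_1)$ in the notation of [JKMNS]. This gives their main theorem in the Fuchsian model of Painlevé VI. Our $\tau_{-1}$ plays the role of their $\tau_0$, and their sign $(-1)^{l_1+l_2}$ is absorbed into $\rho_1,\rho_2$.

For the next two theorems let $\theta_1=\dots=\theta_d=0$. For $n\in\mathbb Z_{\ge0}^d$ put
$$N=\sum_jn_j,\qquad W(\lambda)=\prod_j(1-\lambda/t_j)^{n_j}.$$
Given $c_j\in\mathbb C^*$, let $\varphi(\lambda)=c_j^{-1}(\lambda/t_j)^r$ near $t_j$, and put
$$M_k=-\sum_j\operatorname*{Res}_{\lambda=t_j}\frac{\lambda^k\varphi(\lambda)}{W(\lambda)}.$$

**Theorem 2.** A solution of (1)–(2) on $\mathbb Z^d_{\ge0}$ with $z(0)=0$ and $z(e_j)=c_j$ is unique, and it exists for generic $(r,t,c)$. For $N\ge1$, as a rational function of $(r,t,c)$,
$$z(n)=\frac{\det(M_{i+j+1})_{i,j=0}^{q-2}}{\det(M_{i+j-1})_{i,j=0}^{q-1}},\qquad q=\lceil N/2\rceil.\tag{5}$$
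The power function $Z^a$ exists whenever $0<a<2$. Its entries $M_k$ are Lauricella functions, continued analytically from $t_j$ near $t_d$:
$$M_k=-\prod_j(-t_j)^{n_j}\binom{r+k}{N-1}t_d^{\,r+k-N+1}\,F_D\Big(N-1-r-k;\,n_1,\dots,n_{d-1};\,N;\,1-\tfrac{t_1}{t_d},\dots,1-\tfrac{t_{d-1}}{t_d}\Big).\tag{6}$$

Formula (5) defines $Z^a(n)$ as a meromorphic function of $a\in\mathbb C$. Put $p_k=\sum_jn_j\omega_j^k$, so that $p_1$ is the position of the vertex $n$ in the plane.

**Theorem 3.** Fix a compact set $K\subset\{\operatorname{Re}\omega>0\}$ and $a_0>0$. There is $N_0$ such that the following holds for all $d$, all distinct $\omega_j\in K$ and all $n$ with $N\ge N_0$. The function $Z^a(n)/C(a)$ is holomorphic for $|a|\le a_0$, and for every $m\ge1$
$$\frac{Z^a(n)}{C(a)}=\Big(\frac{p_1}2\Big)^a\Big(1+\Xi_1+\dots+\Xi_{m-1}+O(N^{-2m})\Big).$$
The implied constant depends only on $K,a_0,m$. For each parity of $N$, the term $\Xi_k$ is a universal polynomial in $a,\ 1/p_{1},\ 1/p_{-1},\ p_{\pm3},\ p_{\pm5},\dots$, homogeneous of degree $-2k$ in the $p$'s. The first is
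$$\Xi_1=-\frac{a(a^2-1)}{24}\,\frac{p_3}{p_1^3}-\frac{a(a-1)\big(a-1-2(-1)^N\big)}{8\,p_1p_{-1}}.\tag{7}$$

**What is new.** The group action and τ formulas of Theorem 1 were known for $d\le3$ and are proved here for all $d$. Parts (b) and (c) rest on the known Lax description. Theorem 2 is new for $d\ge3$, and includes the hexagonal case left open in [JKMN]. Theorem 3 extends [BI] to all dimensions, angles and complex exponents. Its correction terms go beyond [BI] even on the square grid.

**Credit for methods.** The Lax matrices come from [NC, AB, BH]. Comparing τ functions under Schlesinger transformations goes back to [JMU]. Solving Painlevé-type equations by rational approximation is in the spirit of [Y]. Section 5 uses the Deift–Zhou method [DZ] with Bessel models, following the strategy of [BI].

## 2. Preliminaries

**Lemma 4.** In a solution, (1) determines any vertex of a square from the other three. If $\theta_j+n_j\ne0$, then (2) determines $u_j(n)$ from the other quantities in it, and likewise $v_j(n)$. Each is given by a rational function that is regular at the values in question.

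*Proof.* With $X=z(n+e_i+e_j)-z(n)$, equation (1) reads
$$(t_iu_i-t_ju_j)X=(t_i-t_j)u_iu_j\neq0.$$
The other corners follow by reflecting coordinates. An equation $h=muv/(u+v)$ reads $(mv-h)u=hv$, and $mv-h=mv^2/(u+v)\ne0$. It is symmetric in $u$ and $v$. ∎

Write $M[A]=MAM^{-1}+M'M^{-1}$ for a gauge transformation, and put
$$L_j(u)=\begin{pmatrix}1&-u\\-\lambda/(t_ju)&1\end{pmatrix},\qquad \det L_j(u)=1-\lambda/t_j.$$
At $\lambda=t_j$ this matrix has kernel spanned by $(u,1)^T$ and image spanned by $(u,-1)^T$. Comparing $(1,1)$ entries shows that
$$L_j(u_j')L_i(u_i)=L_i(u_i')L_j(u_j)\quad\Longrightarrow\quad t_iu_iu_i'=t_ju_ju_j'.\tag{8}$$

Let $\sigma_3=\operatorname{diag}(1,-1)$ and $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $\lambda=y^2$, $D=\operatorname{diag}(1,y)$ and
$$\hat M(y)=D^{-1}M(y^2)D,\qquad A^\sharp=\lambda\hat A-\operatorname{diag}(0,\tfrac12).$$
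Then $\hat M(-y)=\sigma_3\hat M(y)\sigma_3$. Also $\hat L_j=I-yV$ with $V$ constant, antidiagonal and invertible.

**Lemma 5.** A rational matrix $A$ equals $\Theta/\lambda+O(\lambda^{-2})$ with $\Theta$ lower triangular if and only if $A^\sharp$ is bounded at infinity. In that case $A^\sharp(\infty)=\operatorname{diag}(\Theta_{11},\Theta_{22}-\frac12)$. If moreover $\hat M$ is a polynomial of degree $N$ with invertible leading coefficient $V$, then
$$M[A]^\sharp(\infty)=VA^\sharp(\infty)V^{-1}+\tfrac N2I.$$

*Proof.* The off-diagonal entries of $A^\sharp$ are $y^3A_{12}$ and $yA_{21}$, which gives the first two claims. The last follows from $M[A]^\sharp=\hat MA^\sharp\hat M^{-1}+\frac y2(\partial_y\hat M)\hat M^{-1}$. ∎

## 3. Proof of Theorem 1

Call a Fuchsian system with poles $0,t_1,\dots,t_d,\infty$ *normalized* if $A_0$ has zero first column, $A_1,\dots,A_d$ have rank one, and $\Theta$ is lower triangular. Formula (3) is a birational parametrization of these systems.

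### The directions $1,\dots,d$

Define $\rho_jA=L_j(u_j)[A]$. We check that it is normalized for generic $A$.

* At $t_i$ with $i\ne j$, and at $0$, the residue is conjugated. At $0$ this replaces $z$ by $z+u_j$.
* Near $t_j$ there is a fundamental solution $G(\lambda)\operatorname{diag}((\lambda-t_j)^{\theta_j},1)$, with $G$ holomorphic and invertible. At $t_j$, the matrix $L_j(u_j)$ kills the first column of $G$. Hence $L_j(u_j)G=\tilde G\operatorname{diag}(\lambda-t_j,1)$, with $\tilde G$ holomorphic and invertible. The new residue has eigenvalues $\theta_j+1$ and $0$. Its kernel is the image of $L_j(u_j)$ at $t_j$, so the new $v_j$ is $u_j$.
* At infinity, Lemma 5 applies with $V$ antidiagonal. The new $\Theta$ is lower triangular, and $\mu-\frac12$ changes sign.

Define $s_jA=(1-\lambda/t_j)^{-\theta_j}[A]$. This replaces $A_j$ by $A_j-\theta_jI$, that is,
$$(\theta_j,u_j,v_j)\mapsto(-\theta_j,-v_j,-u_j).$$
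It is an involution that fixes $z$ and $\mu$. Since $L_j(-u)L_j(u)=(1-\lambda/t_j)I$, we get $(s_j\rho_j)^2=1$. Thus $\rho_j$ is birational, and $\pi_j:=\rho_js_j$ is an involution. Clearly $s_i$ commutes with $s_j$ and $\rho_j$ for $i\ne j$.

The maps $\rho_j\rho_i$ and $\rho_i\rho_j$ are gauge transformations by products $M$ and $\tilde M$ of two $L$ matrices. Both products have determinant $(1-\lambda/t_i)(1-\lambda/t_j)$, kernel $\operatorname{im}A_i$ at $t_i$, and kernel $\operatorname{im}A_j$ at $t_j$. So $D^{-1}\tilde MM^{-1}D$ is entire in $y$. It is bounded at infinity and equals $I$ at $0$. Hence $M=\tilde M$. This proves $\rho_i\rho_j=\rho_j\rho_i$ and, by (8), equation (1) along orbits.

### The direction $0$

Put
$$g(z)=\begin{pmatrix}1/z&0\\1&z\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&r(r-1)\\ \lambda&0\end{pmatrix},$$
$$s_0A=(\lambda^{-r}g(z))[A],\qquad \pi_0A=(\lambda^{-r}\Lambda)[A].$$
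The matrix $g$ is lower triangular, and $g(A_0-rI)g^{-1}=\left(\begin{smallmatrix}0&-r/z\\0&-r\end{smallmatrix}\right)$. So $s_0A$ is normalized, with $r\mapsto-r$ and $\mu$ fixed. Applying $g$ to the image and kernel of $A_j$ shows that $s_0$ acts by $x\mapsto-1/x$ on each of $z$, $z+u_j$ and $z-v_j$.

Next,
$$\pi_0A=\begin{pmatrix}A_{22}-r/\lambda& r(r-1)A_{21}/\lambda\\[2pt] \lambda A_{12}/(r(r-1))&A_{11}+(1-r)/\lambda\end{pmatrix}.\tag{9}$$
This system is normalized, with
$$(r,\mu,u_j,v_j)\mapsto\Big(1-r,\ 1-\mu,\ \frac{r(r-1)}{t_ju_j},\ \frac{r(r-1)}{t_jv_j}\Big).$$
So $s_0$ and $\pi_0$ are involutions. They commute with the scalar transformations $s_j$, $j\ge1$. They commute with $\rho_j$, $j\ge1$, because
$$g(z+u)L_j(u)g(z)^{-1}=L_j\Big(\frac{u}{z(z+u)}\Big),\qquad \Lambda L_j(u)\Lambda^{-1}=L_j\Big(\frac{r(r-1)}{t_ju}\Big).$$
The action is faithful, since it is already faithful on $(\theta_0,\dots,\theta_d)$.

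### Parts (b) and (c)

We have shown that $z(\rho_jA)=z+u_j$ and $z(\rho_j^{-1}A)=z-v_j$. So the coordinates $u_j,v_j$ are the lattice differences, and (2) is the definition of $z$. Composing the formulas for $s_0$ and $\pi_0$ gives
$$u_j(\rho_0A)=\frac{r(r+1)\,z(z+u_j)}{t_ju_j},$$
which is (4). This proves (b).

In any solution as in (c), the data $(u_i,v_i)_i$ at $n$ determine those at $n\pm e_j$. One uses (1) for the directions $i\ne j$, and then (2) at $n\pm e_j$. By Lemma 4 this rational map is regular at the given data. By (b) it agrees generically with $\rho_j^{\pm1}$, so it is $\rho_j^{\pm1}$. Thus the solution is the orbit of its data at the origin, which proves (c).

### Isomonodromy

A generic normalized system has a unique solution
$$\Psi=\big(T+O(\lambda)\big)\operatorname{diag}(1,\lambda^r),\qquad T=\begin{pmatrix}1&-z\\0&1\end{pmatrix},$$
whose first factor is holomorphic at $0$. By an *isomonodromic family* $A(t)$ we mean one in which the exponents and the monodromy matrices of this $\Psi$ are constant. Every generic solution of the Schlesinger equations gives such a family. Indeed, after normalizing it, one can use the remaining diagonal gauge freedom to make the leading coefficient at $0$ unipotent.

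For $j\geq1$, the gauge matrices of $s_j$ and $\rho_j$ send $\Psi$ to the new $\Psi$. Those of $s_0$ and $\pi_0$ do so after right multiplication by the $t$-independent matrices
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1/(r(r-1))&0\end{pmatrix},$$
respectively. So all generators preserve isomonodromic families. This completes (a).

### Part (d)

Write $\partial_j=\partial/\partial t_j$. Constancy of the monodromy and the local forms of $\Psi$ give
$$(\partial_j\Psi)\Psi^{-1}=B_j-\frac{A_j}{\lambda-t_j},$$
with $B_j$ independent of $\lambda$. The leading coefficient of the local solution at infinity is an eigenvector matrix of $\Theta$, hence lower triangular. Therefore $B_j$ is lower triangular. The $(1,2)$ entry at $\lambda=0$ now gives
$$t_j\partial_jz=-h_j.\tag{10}$$

Put
$$\eta_j=\frac{(A_j)_{11}-(A_j)_{22}}{2t_j}=\frac{\theta_j(u_j-v_j)}{2t_j(u_j+v_j)}.$$
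The function $H_j$ is invariant under $s_0$, and (9) gives $H_j\circ\pi_0=H_j+\eta_j$. The action of $s_0$ on $u_j,v_j$ gives $\eta_j\circ s_0=\eta_j-h_j/(t_jz)$. Together with (10), these imply
$$H_j-H_j\circ\rho_0^{-1}=-\eta_j,\qquad H_j\circ\rho_0-H_j\circ\rho_0^{-1}=\partial_j\log z.\tag{11}$$

We also need
$$\partial_i\log\big(t_j^{1/2}u_j\big)=-\eta_i-\tilde\eta_i,\tag{12}$$
where a tilde denotes evaluation at $\rho_jA$. By (10), $t_i\partial_iu_j=h_i-\tilde h_i$. For $i\ne j$ we have $\tilde A_iL_j(u_j)=L_j(u_j)A_i$ at $\lambda=t_i$, and the $(1,2)$ entry gives
$$\tilde h_i-h_i=u_j\big((\tilde A_i)_{11}-(A_i)_{22}\big)=u_jt_i(\tilde\eta_i+\eta_i).$$
For $i=j$ we have $h_j/u_j=\theta_j/2-t_j\eta_j$. Since $\tilde v_j=u_j$, we also have $\tilde h_j/u_j=(\theta_j+1)/2+t_j\tilde\eta_j$. Both cases give (12).

Now we fix the constants. We construct functions $w_k(n)$ such that
$$\partial_i\log w_k(n)=-\eta_i(A^{k,n}),\qquad t_j^{1/2}u_{j,k}(n)=(r+k)\,w_k(n)w_k(n+e_j),\qquad z_k=w_kw_{k+1}.\tag{13}$$
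Choose $w_0(0)$ satisfying the first equation, which is possible by (11). Define $w_0(n)$ by the second equation. This is consistent around every square by (1), and it preserves the first equation by (12). Define the other $w_k$ by the third equation. This preserves the first equation by (11), and the second by (4).

Finally, choose any normalization of each $\tau_0(n)$, and define the other $\tau_k(n)$ by $\tau_k=w_k\tau_{k-1}$. By (11) these are τ functions of $A^{k,n}$. The last two equations of (13) give the identities in (d). ∎

## 4. Proof of Theorem 2

For $n\in\mathbb Z_{\ge0}^d$ consider the following interpolation problem.

> Find a polynomial matrix $\Phi_n(\lambda)$ such that $\hat\Phi_n(y)$ is a polynomial of degree at most $N$ with $\hat\Phi_n(0)=I$, and $\Phi_n\cdot(1,\varphi)^T$ vanishes to order at least $n_j$ at each $t_j$.

Each row is a system of $N$ linear equations in $N$ unknowns. Let $\Delta_n$ be the product of the two determinants. It is a rational function of $(r,t,c)$.

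For the power function we have $\varphi=\lambda^r$. In that case put
$$\kappa=r-\tfrac12,\quad \mathbf e_\kappa(y)=\begin{pmatrix}y^{-\kappa}\\y^{\kappa}\end{pmatrix},\quad \Pi(y)=\prod_j(1-\omega_jy)^{n_j},\quad B(y)=\frac{\Pi(y)}{\Pi(-y)}.$$
The vanishing conditions say that $\hat\Phi_n\mathbf e_\kappa/\Pi$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. Note that $|B(x)|\le1$ for $x>0$.

**Lemma 6.** For the power function with $0<r<1$, we have $\Delta_n\neq0$ for all $n$.

*Proof.* A solution of either homogeneous system is a pair of polynomials $f_1(y),f_2(y)$ of opposite parity and degree at most $N$, both vanishing at $0$, such that
$$f(y)=\frac{f_1(y)y^{-\kappa}+f_2(y)y^\kappa}{y\,\Pi(y)}$$
is holomorphic off $(-\infty,0]$. This function is $O(|y|^{-|\kappa|})$ at $0$ and $O(|y|^{|\kappa|-1})$ at infinity. Since $|\kappa|<\frac12$, it lies in $L^2(0,\infty)$.

By parity, for $x>0$,
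$$f(-x+i0)-f(-x-i0)=\pm2i\sin(\pi\kappa)B(x)f(x).$$
Cauchy's formula therefore gives
$$f(y)=\mp\frac{\sin\pi\kappa}{\pi}\int_0^\infty\frac{B(x)f(x)}{x+y}\,dx.$$
By Hilbert's inequality, the kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$. Hence $\|f\|\le|\sin\pi\kappa|\,\|f\|$, and so $f=0$. Then $f_1=f_2=0$: for $\kappa\ne0$ because $y^{2\kappa}$ is not rational, and for $\kappa=0$ by parity. ∎

In particular, all $\Delta_n$ are nonzero for generic $(r,t,c)$.

**Existence.** Assume that all $\Delta_n\ne0$, and put $z(n)=-\Phi_n(0)_{12}$. The polynomial $\det\Phi_n$ has degree at most $N$, is divisible by $W$, and equals $1$ at $0$. So it equals $W$. Consequently $\hat\Phi_n$ has degree $N$ with invertible leading coefficient, and near $t_j$
$$\Phi_n\begin{pmatrix}1&0\\ \varphi&\varphi\end{pmatrix}=G(\lambda)\operatorname{diag}\big((\lambda-t_j)^{n_j},1\big),\tag{14}$$
with $G$ holomorphic and invertible.

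It follows that $\hat\Phi_{n+e_j}\hat\Phi_n^{-1}$ is entire, is $O(y)$ at infinity, and equals $I$ at $0$. By parity its linear term is antidiagonal. Its determinant is $1-y^2/t_j$. Thus
$$\Phi_{n+e_j}=L_j(u)\Phi_n\quad\text{for some }u\ne0.$$
Setting $\lambda=0$ gives $u=u_j(n)$, and then (8) gives (1). The vanishing condition for $\Phi_{e_j}$ gives $z(e_j)=c_j$.

To prove (2), consider $A=\Phi_n[\operatorname{diag}(0,r)/\lambda]$, which has the solution $\Phi_n\operatorname{diag}(1,\lambda^r)$. Its residue at $0$ is the matrix $A_0$ of (3), with $z=z(n)$. The left side of (14) is also a fundamental solution. So $A$ is regular at $t_j$ if $n_j=0$, and otherwise has a simple pole whose residue has eigenvalues $n_j$ and $0$.

The corresponding eigenvectors are the columns of $G(t_j)$. The first is killed by $L_j(u_j)$ at $t_j$, by the vanishing condition for $\Phi_{n+e_j}$. The second lies in the image of $L_j(v_j)$ at $t_j$, since $\Phi_n=L_j(v_j)\Phi_{n-e_j}$. They are therefore proportional to $(u_j,1)^T$ and $(v_j,-1)^T$. Hence $u_j+v_j\ne0$, and the residue is the matrix $A_j$ of (3) with $\theta_j=n_j$. Lemma 5 gives $\Theta_{12}=0$, which is (2).

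**Uniqueness.** By Lemma 4, equation (2) determines a solution on the axes, and (1) determines it everywhere else. Every step is regular, so any solution is a value of the generic one.

**Formula (5).** Let $(P,Q)$ be the first row of $\Phi_n$. Then $P(0)=1$, $\deg P\le N-q$, and $Q=\sum_{j<q}Q_j\lambda^j$ with $Q_0=-z(n)$. Write $\langle f\rangle=\sum_j\operatorname{Res}_{t_j}f/W$. For $0\le i<q$ we have $\langle\lambda^{i-1}(P+\varphi Q)\rangle=0$, and the residue theorem gives $\langle\lambda^{i-1}P\rangle=-\delta_{i0}$. Thus
$$\sum_{j=0}^{q-1}M_{i+j-1}Q_j=-\delta_{i0}\qquad(0\le i<q).$$

This Hankel matrix is invertible. Indeed, let $Q$ be in its kernel, and let $P$ be the Hermite interpolant of $-\varphi Q$ of degree less than $N$. Then $\langle\lambda^{i-1}P\rangle=0$ for $0\le i<q$. This forces $P(0)=0$ and $\deg P\le N-q$. So $(P,Q)$ solves the homogeneous problem, and $Q=0$. Cramer's rule now gives (5).

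**Formula (6).** For $\varphi=\lambda^r$, the number $M_k$ is $-\prod_j(-t_j)^{n_j}$ times the divided difference of $\lambda^{r+k}$ at the nodes $t_j$, taken with multiplicities $n_j$. Substitute $\lambda=t_d(1-x)$ and expand in powers of $x$. At the nodes $x_j=1-t_j/t_d$, the divided difference of $x^{N-1+l}$ is
$$\sum_{l_1+\dots+l_{d-1}=l}\ \prod_{j<d}\frac{(n_j)_{l_j}}{l_j!}x_j^{l_j}.$$
Summing over $l$ gives the Lauricella series in (6). ∎

## 5. Proof of Theorem 3

All estimates below are uniform in $d$, $\omega_j\in K$ and $|a|\le a_0$. There is $\delta>0$ with $|\arg\omega|\le\pi/2-\delta$ on $K$. Hence
$$|p_{\pm1}|\asymp N,\qquad |\arg p_{\pm1}|\le\pi/2-\delta.$$
Until Step 5 we assume $r\notin\mathbb Z$ and $\Delta_n\ne0$. Then $\Phi_n$ exists, $\det\Phi_n=W$, and $Z^a(n)=-\partial_y\hat\Phi_n(0)_{12}$.

### Step 1. A matrix with small jumps

For $y\notin\mathbb R$ put
$$E_\kappa(y)=\big(\mathbf e_\kappa(y),\ \sigma_3\mathbf e_\kappa(-y)\big),\qquad Y(y)=\hat\Phi_n(y)E_\kappa(y)\operatorname{diag}\Big(\frac1{\Pi(y)},\frac1{\Pi(-y)}\Big).$$
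Then $Y(-y)=\sigma_3Y(y)\sigma_1$ and $\det Y=-2\sin\pi r$. By the interpolation conditions, $Y$ is holomorphic off $\mathbb R$, with continuous boundary values on $\mathbb R\setminus\{0\}$. Evaluating the two branches of $(-y)^{\pm\kappa}$ gives
$$Y(x+i0)=Y(x-i0)\begin{pmatrix}1&2i\sin(\pi\kappa)B(x)\\0&1\end{pmatrix},\qquad x>0.$$
On a compact subset of $(0,\infty)$, the ratio $|1-\omega x|/|1+\omega x|$ is bounded by a constant less than $1$ for $\omega\in K$. So the jump is $I+O(e^{-cN})$ there, for some $c>0$. By symmetry the same holds on the negative axis.

### Step 2. The local forms at $0$ and $\infty$

Put
$$\zeta(y)=\sum_jn_j\operatorname{artanh}(\omega_jy)=p_1y+\tfrac13p_3y^3+\cdots.$$
Define $\zeta^*$ in the same way, with $\omega_j^{-1}$ in place of $\omega_j$. Uniformly, $\zeta(y)=p_1y(1+O(y^2))$. So we can fix a small $\varepsilon=\varepsilon(K)$ such that $\zeta$ is holomorphic on $|y|\le\varepsilon$ and satisfies there
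$$|\zeta/y|\asymp N,\qquad |\arg(\zeta/y)|\le\pi/2-\delta/2,$$
and likewise for $\zeta^*$. We use the branches $\arg\zeta(\pm y)=\arg(\pm y)+\arg(\zeta(y)/y)$. For $|y|\le\varepsilon$,
$$Y=W(y^2)^{-1/2}\,\hat\Phi_n(y)\,E_\kappa(y)\,e^{\zeta(y)\sigma_3}.\tag{15}$$

For $|y|\ge1/\varepsilon$ we have
$$\operatorname{diag}\big(1/\Pi(y),1/\Pi(-y)\big)=y^{-N}\chi(y)\operatorname{diag}((-1)^N,1)\,e^{\zeta^*(1/y)\sigma_3},$$
where the scalar $\chi$ is holomorphic and nonzero, including at infinity. Moreover,
$$E_\kappa(y)\operatorname{diag}((-1)^N,1)=\begin{cases}E_{-\kappa}(1/y),&N\text{ even},\\-\sigma_1E_\kappa(1/y),&N\text{ odd}.\end{cases}$$
Therefore
$$Y=H(y)\,E_{\kappa^*}(1/y)\,e^{\zeta^*(1/y)\sigma_3},\qquad \kappa^*=(-1)^{N+1}\kappa,\tag{16}$$
with $H$ holomorphic and invertible on $|y|\ge1/\varepsilon$, including at infinity. The sign in $\kappa^*$ is the reflection $\mu\mapsto1-\mu$ of Theorem 1. It is the only place where the parity of $N$ enters.

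### Step 3. The Bessel model

Put
$$b(\zeta)=\sqrt{\frac{2\zeta}\pi}\,e^\zeta\begin{pmatrix}K_r(\zeta)\\K_{1-r}(\zeta)\end{pmatrix},\qquad \mathcal P(y)=\big(b(\zeta(y)),\ \sigma_3b(\zeta(-y))\big).$$
The identity $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ gives $b=e^\zeta F(\zeta)\mathbf e_\kappa(\zeta)$, where
$$F(\zeta)=\frac{\sqrt{\pi/2}}{\sin\pi r}\begin{pmatrix}\zeta^rI_{-r}(\zeta)&-\zeta^{1-r}I_r(\zeta)\\-\zeta^rI_{1-r}(\zeta)&\zeta^{1-r}I_{r-1}(\zeta)\end{pmatrix}.$$
The matrix $F$ is entire and satisfies $F(-\zeta)=\sigma_3F(\zeta)\sigma_3$. By the Wronskian identity [DLMF, 10.28.1], $\det F=1/\sin\pi r$. Hence
$$\mathcal P=F(\zeta)\,(\zeta/y)^{-\kappa\sigma_3}E_\kappa(y)\,e^{\zeta\sigma_3}.\tag{17}$$

Hankel's expansion [DLMF, 10.40.2] states that
$$\sqrt{2\zeta/\pi}\,e^\zeta K_\nu(\zeta)\sim\sum_{k\ge0}\alpha_k(\nu)\zeta^{-k},\qquad \alpha_0=1,\quad\alpha_1=\frac{4\nu^2-1}8.$$
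The $\alpha_k$ are polynomials, and the expansion is uniform for bounded $\nu$ and $|\arg\zeta|\le3\pi/2-\delta/2$. It applies to both columns of $\mathcal P$ on the whole circle $|y|=\varepsilon$. With $S=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ it gives
$$\mathcal PS^{-1}\sim I+\sum_{k\ge1}X_k(\kappa)\,\zeta(y)^{-k}.\tag{18}$$
Here $X_k$ is polynomial in $\kappa$, diagonal for even $k$ and antidiagonal for odd $k$, and $X_1(\kappa)_{12}=\kappa(\kappa+1)/2$.

Let $\mathcal P^*$ be the same model built from $\kappa^*$ and $\zeta^*$.

### Step 4. The error matrix

Define
$$R(y)=\begin{cases}Y(y)\mathcal P(y)^{-1},&|y|<\varepsilon,\\ Y(y)S^{-1},&\varepsilon<|y|<1/\varepsilon,\\ Y(y)\mathcal P^*(1/y)^{-1},&|y|>1/\varepsilon.\end{cases}$$
By (15)–(17), $R$ is holomorphic and invertible in both discs, including at $0$ and $\infty$. It jumps only on the fixed contour $\Sigma$ formed by the two circles and the two real segments between them. It is continuous up to the boundary of each component of the complement.

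Orient the circles so that the annulus is on the $+$ side, and write $R_+=R_-J$. By Step 1 and (18), for every $m$,
$$J=I+J_1+\dots+J_{m-1}+O(N^{-m}).$$
Here $J_k$ equals $X_k(\kappa)\zeta(y)^{-k}$ on the inner circle, $X_k(\kappa^*)\zeta^*(1/y)^{-k}$ on the outer circle, and $0$ on the segments. These estimates are uniform even when $r$ is close to an integer.

Let $\mathcal C$ be the Cauchy transform on $\Sigma$. Then $\tilde R=R(\infty)^{-1}R$ satisfies
$$\tilde R=I+\mathcal C\big(\tilde R_-(J-I)\big).$$
The boundary operator $\mathcal C_-$ is bounded on $L^2(\Sigma)$, and $\|J-I\|_\infty=O(1/N)$. So for $N\ge N_0$, the function $\tilde R_-$ is given by a convergent Neumann series. Collecting terms by order gives
$$\tilde R=I+R_1+\dots+R_{m-1}+O(N^{-m})\qquad(|y|\le\varepsilon/2).$$
Each $R_k$ is holomorphic off the two circles and is determined by
$$R_{k,+}-R_{k,-}=\sum_{l=1}^kR_{k-l,-}J_l,\qquad R_k(\infty)=0,\qquad R_0=I.$$

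In each disc, the right side extends meromorphically, with a pole only at $0$ or $\infty$. So in the annulus, $R_k$ is the principal part at $0$ plus the polynomial part at $\infty$. In each disc, $R_k$ is this Laurent polynomial minus the right side. Induction now shows two things:

* $R_k$ is diagonal for even $k$ and antidiagonal for odd $k$.
* The Taylor coefficients of $R_k$ at $0$ and $\infty$ are polynomials in $\kappa,\kappa^*,1/p_{\pm1},p_{\pm3},\dots$, homogeneous of degree $-k$ in the $p$'s.

In particular, near $0$,
$$R_1=X_1(\kappa)\Big(\frac1{p_1y}-\frac1{\zeta(y)}\Big)+X_1(\kappa^*)\frac{y}{p_{-1}}.$$
Put $\beta=(R(0)^{-1}R'(0))_{12}$, which is unchanged when $R$ is replaced by $\tilde R$. Since it is an off-diagonal entry, its expansion contains only odd orders. It begins
$$\beta=\frac{\kappa(\kappa+1)}{6}\,\frac{p_3}{p_1^2}+\frac{\kappa^*(\kappa^*+1)}{2p_{-1}}+O(N^{-3}).\tag{19}$$

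### Step 5. Recovering $Z^a$

By (15) and (17), near $0$,
$$\hat\Phi_n=W(y^2)^{1/2}\,R\,F(\zeta)\,(\zeta/y)^{-\kappa\sigma_3}.$$
At $y=0$ this gives $R(0)=p_1^{\kappa\sigma_3}F(0)^{-1}$. The functions $W(y^2)$ and $\zeta/y$ are even, so differentiating at $0$ gives
$$-Z^a(n)=p_1^{2\kappa}\,\frac{\beta F_{22}(0)+p_1F_{12}'(0)}{F_{11}(0)}.$$
The power series of $I_\nu$ gives
$$\frac{F_{22}(0)}{F_{11}(0)}=a\,2^{-a}C(a),\qquad \frac{F_{12}'(0)}{F_{11}(0)}=-2^{-a}C(a).$$
We obtain the exact identity
$$Z^a(n)=C(a)\Big(\frac{p_1}{2}\Big)^a\Big(1-\frac{a\beta}{p_1}\Big).\tag{20}$$
With Step 4, this proves the expansion. Substituting $\kappa=(a-1)/2$ and $\kappa^*=(-1)^{N+1}\kappa$ in (19) gives (7).

It remains to remove the assumptions $r\notin\mathbb Z$ and $\Delta_n\ne0$. For fixed $n$, identity (20) defines $\beta$ as a meromorphic function of $(a,\omega)$. By Lemma 6, the assumptions fail only on a proper analytic subset. Apply the estimates above to slightly larger $K$ and $a_0$. They show that $\beta$ is locally bounded near that subset, so it is holomorphic by Riemann's extension theorem. Identity (20), divided by $C(a)$, and all the estimates then extend by continuity. ∎

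## 6. A check and a corollary

On a coordinate axis with $\omega=1$, equation (2) has the closed solution
$$Z^a(2k)=C(a)\frac{k\,\Gamma(k+r)}{\Gamma(k+1-r)},\qquad Z^a(2k+1)=C(a)\frac{\Gamma(k+1+r)}{\Gamma(k+1-r)}.$$
Stirling's series gives the relative correction $-a(a-1)(a-2)/(6N^2)$ for even $N$, and $-a(a^2-1)/(6N^2)$ for odd $N$. Both agree with (7).

**Corollary 7.** The discrete logarithm $\ell(n)=\lim_{a\to0}(Z^a(n)-1)/a$ satisfies
$$\ell(n)=\log\frac{p_1}2+\gamma+\frac{p_3}{24p_1^3}-\frac{1+2(-1)^N}{8p_1p_{-1}}+O(N^{-4}),$$
where $\gamma$ is Euler's constant.

*Proof.* Differentiate (20) at $a=0$, and use $C'(0)=\gamma$ and (19). ∎

On the square grid, [BI] obtained the first two terms with error $O(N^{-2}\log N)$.
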